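\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The fractional Edwards model - A short proof by decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Grothaus, Oliveira,
da Silva and Streit that the Edwards model exists for fractional Brownian
motion in $\R^d$, $d\geq 2$, $H\leq 1/d$. The proof also covers all positive
coupling constants and all $H\leq 1/2$ with $dH<3/2$.
\end{abstract}

\medskip

\noindent
\textbf{2020 AMS Classification:} 60G22, 60G15, 60J55, 60E15, 82D60

\section{Introduction}

Fractional Brownian paths serve as models for polymer chains whose size is
not of the order of the square root of their length. To account for the
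excluded volume effect one penalizes the self-intersections of these paths,
and the first question is whether the resulting weight can be normalized.

Let $B=\{B_t:t\geq 0\}$ be a fractional Brownian motion in $\R^d$ with Hurst
parameter $H$. Thus $B$ is continuous, $B_0=0$, and the coordinates $B^i$ are
independent centered Gaussian processes with
$\E((B^i_t-B^i_s)^2)=|t-s|^{2H}$. We fix $T>0$ and put, for $\varepsilon>0$,
\[
L_\varepsilon:=\int_0^Tdt\int_0^tds\,p_\varepsilon(B_t-B_s),\qquad
p_\varepsilon(x):=(2\pi\varepsilon)^{-d/2}e^{-|x|^2/(2\varepsilon)}.
\]
The weight proposed by Edwards \cite{E65} is $\exp(-gL)$, $g>0$, where the
self-intersection local time $L$ is the limit of $L_\varepsilon$ as
$\varepsilon\searrow0$. For $dH\geq 1$ the mean of $L_\varepsilon$ diverges,
and $L$ has to be replaced by the limit $L_c$ of
\[
L_{\varepsilon,c}:=L_\varepsilon-\E(L_\varepsilon).
\]
Positivity is lost in this step, so the integrability of $\exp(-gL_c)$ needs
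a proof.

For planar Brownian motion such a proof was given by Varadhan \cite{V69}. Le
Gall \cite{LG85}, \cite{LG94} later treated this case, for every $g>0$, by a
dyadic decomposition which exploits the independence of the increments. For
fractional Brownian motion, the $L^2$-convergence of $L_{\varepsilon,c}$ is
due to Rosen \cite{R87} for $d=2$, $1/2<H<3/4$, and to Hu and Nualart
\cite{HN05} for $dH<3/2$. Hu, Nualart and Song \cite{HNS08} proved the
integrability of $\exp(|L_c|^p)$ for certain $p$, but at $dH=1$ their
exponents are smaller than one.

The fractional Edwards model was constructed by Grothaus, Oliveira, da Silva
and Streit \cite{GOSS11}. For $d\geq2$ they proved that $\exp(-gL)$ is
integrable for all $g\geq0$ if $dH<1$, and that $\exp(-gL_c)$ is integrable
for small $g\geq0$ if $dH=1$. Their proof follows Varadhan and depends on the
rate $\E((L_{\varepsilon,c}-L_c)^2)\leq K\varepsilon^{1/2}$, which they
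establish for $(d+1)H<3/2$. To this end a singular fourfold integral is split
into three regions, two of which are split again, and the pieces are bounded
with the help of covariance estimates from \cite{HN05}. The planar Brownian
case is quoted from \cite{V69}. Later work on the model \cite{BFSS18} relies
on this construction, and for planar Brownian motion a shorter derivation of
a rate is given in \cite{BOSS14}.

The point of the present note is that, for $H\leq1/2$, disjoint pieces of a
fractional Brownian path can be treated as independent at the price of a
factor two. With this, Le Gall's decomposition reduces everything to a
second moment bound for a single pair of adjacent time intervals. No
covariances between different dyadic blocks are computed, the divergence of
$\E(L_\varepsilon)$ plays no role, and no result on local times is quoted.

The tools are known ones. The factor two comes from combining Takenaka's
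representation of $B$ \cite{T91} with the simplest case of Finner's
inequality \cite{F92}. It could also be derived from the Gaussian H\"older
inequality of \cite{CDP15}; see \cite{KLS82} for earlier decoupling
inequalities, and \cite{BGW26} for a similar count of two overlapping terms in
a variance estimate. The second moment bound is a standard application of
Berman's local nondeterminism \cite{B73}. We prove all that we use.

Section 2 sets up the decomposition and states the estimates needed. In
Section 3 we obtain the rate of convergence (Theorem \ref{Th1}) and the
existence theorem (Theorem \ref{Th2}); these contain Theorems 1 and 2 of
\cite{GOSS11}. The estimates are proved in the Appendix.

\section{Preliminaries}

From now on $0<H\leq1/2$. Note that this follows from $dH\leq1$ when
$d\geq2$. The letters $c$ and $C$ stand for positive constants, which may
change from line to line and depend only on $d$, $H$ and the exponent
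$\theta$ below.

For $n\geq0$ let $h_n:=2^{-n-1}T$, and for $k=1,\ldots,2^n$ let
\[
\alpha^{n,k}_\varepsilon:=\int_{(2k-2)h_n}^{(2k-1)h_n}ds
\int_{(2k-1)h_n}^{2kh_n}dt\,p_\varepsilon(B_t-B_s).
\]
These squares of integration tile the triangle $\{0<s<t<T\}$ up to a null
set. Therefore
\begin{equation}\label{dyadic}
L_{\varepsilon,c}=\sum_{n=0}^\infty Y^n_\varepsilon,\qquad
Y^n_\varepsilon:=\sum_{k=1}^{2^n}
\left(\alpha^{n,k}_\varepsilon-\E(\alpha^{n,k}_\varepsilon)\right),
\end{equation}
and the series converges uniformly, because
$|Y^n_\varepsilon|\leq2^nh_n^2\,p_\varepsilon(0)$. The processes
$B_{a+h\,\cdot}-B_a$ and $h^HB$ have the same law, and
$p_\varepsilon(h^Hx)=h^{-dH}p_{\varepsilon h^{-2H}}(x)$. Hence, jointly in
$\varepsilon>0$,
\begin{equation}\label{scaling}
\alpha^{n,k}_\varepsilon\stackrel{\mathrm{law}}{=}
h_n^{2-dH}\alpha_{\varepsilon h_n^{-2H}},\qquad\mbox{where}\quad
\alpha_\varepsilon:=\int_0^1ds\int_1^2dt\,p_\varepsilon(B_t-B_s).
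\end{equation}
If $0\leq\theta\leq1$ and $(d+2\theta)H<2$, then by Lemma \ref{block} there
is a constant $A=A(d,H,\theta)$ such that
\begin{equation}\label{moments}
\E(\alpha_\varepsilon^2)\leq A,\qquad
\E\left((\alpha_\varepsilon-\alpha_\gamma)^2\right)\leq A\varepsilon^\theta,
\qquad0<\gamma<\varepsilon.
\end{equation}

We call bounded random variables $F_1,\ldots,F_N$ \emph{separated} if there
are disjoint intervals $I_1,\ldots,I_N\subset(0,\infty)$ such that each $F_k$
is a measurable function of the increments $B_t-B_s$ with $(s,t]\subset I_k$.
For fixed $n$, the variables $\alpha^{n,k}_\varepsilon$ are separated, and so
are the differences $\alpha^{n,k}_\varepsilon-\alpha^{n,k}_\gamma$. By Lemma
\ref{decoupling}, separated variables satisfy
\begin{equation}\label{variance}
\Var\Big(\sum_kF_k\Big)\leq2\sum_k\E(F_k^2),
\end{equation}
and, if they are non-negative, also
\begin{equation}\label{laplace}
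\E\exp\Big(-g\sum_k(F_k-\E(F_k))\Big)\leq\exp\Big(g^2\sum_k\E(F_k^2)\Big),
\qquad g\geq0.
\end{equation}

\section{Theorems and Proofs}

\begin{theorem}\label{Th1}
Let $H\leq1/2$, $0<\theta\leq1$ and $(d+\theta)H<3/2$. Then
$L_{\varepsilon,c}$ has a limit $L_c$ in $L^2$ as $\varepsilon\searrow0$, and
for some constant $K$
\[
\E\left((L_{\varepsilon,c}-L_c)^2\right)\leq K\varepsilon^\theta,\qquad
\varepsilon>0.
\]
\end{theorem}

Under the hypothesis $d\geq2$, $(d+1)H<3/2$ of \cite[Theorem 1]{GOSS11} one
may take $\theta=1/2$, and even $\theta=1$.

\medskip

\noindent\textbf{Proof.} We have $(d+2\theta)H<3/2+\theta H\leq2$, so
\eqref{moments} applies. For $0<\gamma<\varepsilon$, \eqref{variance},
\eqref{scaling} and \eqref{moments} give
\[
\|Y^n_\varepsilon-Y^n_\gamma\|_2^2\leq
2\cdot2^nh_n^{4-2dH}A\left(\varepsilon h_n^{-2H}\right)^\theta
=AT\varepsilon^\theta h_n^{3-2(d+\theta)H}.
\]
The last exponent is positive, so the square roots are summable in $n$. By
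\eqref{dyadic},
$\|L_{\varepsilon,c}-L_{\gamma,c}\|_2^2\leq K\varepsilon^\theta$. Thus
$L_{\varepsilon,c}$ is Cauchy in $L^2$ as $\varepsilon\searrow0$, and the
bound follows on letting $\gamma\searrow0$.
\hfill$\blacksquare\medskip$

\begin{theorem}\label{Th2}
(i) Let $H\leq1/2$ and $dH<3/2$; this includes the case $dH=1$, $d\geq2$. Then
$\exp(-gL_c)$ is integrable for every $g\geq0$. More precisely, with a
constant $M=M(d,H)$,
\[
\E\exp(-gL_c)\leq\exp\left(Mg^2T^{4-2dH}\right).
\]
(ii) Let $d\geq2$ and $dH<1$. Then $L_\varepsilon$ has a limit $L$ in $L^2$ as
$\varepsilon\searrow0$, and $\exp(-gL)$ is integrable for every $g\geq0$.
\end{theorem}

\noindent\textbf{Proof.} In both cases $L_c$ exists, by Theorem \ref{Th1}
with a small $\theta$.

\noindent
(i) Since $dH<3/2$, the numbers
\[
\sigma_n:=\left(2^nh_n^{4-2dH}\right)^{1/2}=(T/2)^{1/2}h_n^{3/2-dH}
\]
have a finite sum $\sigma=CT^{2-dH}$. The $\alpha^{n,k}_\varepsilon$ are
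non-negative, so \eqref{laplace}, \eqref{scaling} and \eqref{moments} with
$\theta=0$ give
\[
\E\exp(-gY^n_\varepsilon)\leq\exp(Ag^2\sigma_n^2)\qquad\mbox{for all }g\geq0.
\]
We apply Jensen's inequality to the series \eqref{dyadic}, with the weights
$q_n:=\sigma_n/\sigma$:
\begin{equation}\label{uniform}
\E\exp(-gL_{\varepsilon,c})\leq
\sum_{n=0}^\infty q_n\,\E\exp\Big(-\frac{g}{q_n}Y^n_\varepsilon\Big)
\leq\exp(Ag^2\sigma^2).
\end{equation}
Fatou's lemma, along a sequence $\varepsilon\searrow0$ for which
$L_{\varepsilon,c}\to L_c$ almost surely, proves the claim.

\noindent
(ii) As $\varepsilon\searrow0$,
\[
\E(L_\varepsilon)=\int_0^Tdt\int_0^tds\,
\left(2\pi(\varepsilon+(t-s)^{2H})\right)^{-d/2}
\]
increases to a limit, which is finite because $dH<1$. Hence
$L_\varepsilon=L_{\varepsilon,c}+\E(L_\varepsilon)$ converges in $L^2$. Its
limit $L$ is non-negative, so $\exp(-gL)\leq1$.
\hfill$\blacksquare\medskip$

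By \eqref{uniform} with $2g$ in place of $g$, the weights
$\exp(-gL_{\varepsilon,c})$ are uniformly integrable, so they converge to
$\exp(-gL_c)$ in $L^1$. The Edwards measure is therefore the limit in total
variation of its regularizations. For $d\geq3$ part (i) covers the whole
range $dH<3/2$ in which $L_c$ exists in $L^2$ \cite{HN05}. For $d=2$ the
parameters $1/2<H<3/4$ are treated neither here nor in \cite{GOSS11}.

\section*{Appendix}

For $H<1/2$ we realize $B$ as in \cite{T91}. Let $W$ consist of $d$
independent Gaussian white noises on $\Delta:=\{(x,y)\in\R^2:x<y\}$ with
control measure
\[
dm:=H(1-2H)(y-x)^{2H-2}\,dx\,dy.
\]
For an interval $I=(s,t]$,
\begin{align*}
\int_\Delta(\one_I(x)-\one_I(y))^2\,dm
&=H(1-2H)\int_Idx\int_{\R\setminus I}dy\,|x-y|^{2H-2}\\
&=H\int_s^tdx\left((x-s)^{2H-1}+(t-x)^{2H-1}\right)=(t-s)^{2H}.
\end{align*}
Consequently $B_0=0$ and
\begin{equation}\label{rep}
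B_t-B_s=\int_\Delta\left(\one_{(s,t]}(x)-\one_{(s,t]}(y)\right)W(dx,dy),
\qquad0\leq s<t,
\end{equation}
define a fractional Brownian motion, of which we take a continuous version.
All our statements concern only the law of $B$, so we may work with this
realization.

\begin{lemma}\label{decoupling}
Separated random variables $F_1,\ldots,F_N$ satisfy
\begin{equation}\label{two}
\E\exp\Big(\sum_kF_k\Big)\leq\prod_k\big(\E\exp(2F_k)\big)^{1/2}.
\end{equation}
They also satisfy \eqref{variance} and, if they are non-negative,
\eqref{laplace}.
\end{lemma}

\noindent\textbf{Proof.} For $H=1/2$ the $F_k$ are independent, and
\eqref{two} is clear. Let $H<1/2$, and put
$I_0:=\R\setminus(I_1\cup\cdots\cup I_N)$. The restrictions $W_{ij}$ of $W$ to
the disjoint sets $\Delta\cap(I_i\times I_j)$, $0\leq i,j\leq N$, are
independent. If $(s,t]\subset I_k$, the integrand in \eqref{rep} vanishes
unless $x\in I_k$ or $y\in I_k$. So $G_k:=\exp(F_k)$ is a function of the
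$W_{ij}$ with $i=k$ or $j=k$. In other words, \emph{each $W_{ij}$ enters at
most two of the $G_k$}. If $\E_{ij}$ denotes integration over $W_{ij}$ alone,
the Cauchy--Schwarz inequality therefore gives
\[
\E_{ij}\Big(\prod_kG_k\Big)\leq\prod_k\big(\E_{ij}(G_k^2)\big)^{1/2}.
\]
The $k$-th factor on the right has the same $L^2$-norm as $G_k$, and depends
only on the variables of $G_k$ other than $W_{ij}$. We can thus repeat the
step until all the $W_{ij}$ are integrated out. This is Finner's argument
\cite{F92}, and it yields \eqref{two}.

Apply \eqref{two} to the variables $\lambda(F_k-\E(F_k))$ and let
$\lambda\to0$. Comparing the terms of order $\lambda^2$ gives
$\frac12\Var(\sum_kF_k)\leq\sum_k\Var(F_k)$, and hence \eqref{variance}.

Finally, let $F_k\geq0$. As in \cite{M03} we use $e^{-x}\leq1-x+x^2/2$ for
$x\geq0$, which gives
\[
\E\exp(-2gF_k)\leq1-2g\E(F_k)+2g^2\E(F_k^2)
\leq\exp\left(-2g\E(F_k)+2g^2\E(F_k^2)\right).
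\]
Together with \eqref{two} for the variables $-gF_k$, this proves
\eqref{laplace}.
\hfill$\blacksquare\medskip$

For a step function $f=\sum_ju_j\one_{(s_j,t_j]}$, with $u_j\in\R^d$ and
$0\leq s_j<t_j$, we write
\[
Q(f):=\Var\Big(\sum_ju_j\cdot(B_{t_j}-B_{s_j})\Big).
\]
The next lemma is the case of local nondeterminism that we need. The bound on
the integral over a complement in its proof is familiar from the fractional
Sobolev inequality \cite{SV11}.

\begin{lemma}\label{lnd}
Suppose that $f$ takes at most four values on $\R$, and that $f=u$ on an
interval of length $a$. Then $Q(f)\geq c|u|^2a^{2H}$.
\end{lemma}

\noindent\textbf{Proof.} For $H=1/2$ we have $Q(f)=\int dx\,|f(x)|^2$, and the
claim is clear. Let $H<1/2$, $u\neq0$ and $a>0$. Among the at most four values
of $|f|$ are $0$ and $|u|$, so there are two consecutive values
$v<v'\leq|u|$ with $v'-v\geq|u|/3$. The set $U:=\{|f|\geq v'\}$ has finite
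measure $\ell\geq a$, and $|f(x)-f(y)|\geq|u|/3$ for $x\in U$, $y\notin U$. At
least half of any interval $[x-\ell,x+\ell]$ lies outside $U$, whence
$\int_{\R\setminus U}dy\,|x-y|^{2H-2}\geq\ell^{2H-1}$. By \eqref{rep},
\[
Q(f)=\int_\Delta|f(x)-f(y)|^2\,dm
\geq c|u|^2\int_Udx\int_{\R\setminus U}dy\,|x-y|^{2H-2}
\geq c|u|^2\ell^{2H},
\]
and the claim follows since $\ell\geq a$.
\hfill$\blacksquare\medskip$

\begin{lemma}\label{block}
If $0\leq\theta\leq1$ and $(d+2\theta)H<2$, then \eqref{moments} holds.
\end{lemma}

\noindent\textbf{Proof.} We insert
$p_\varepsilon(x)=(2\pi)^{-d}\int d\xi\,e^{i\xi\cdot x-\varepsilon|\xi|^2/2}$
into the definition of $\alpha_\varepsilon$. By Fubini's theorem, both
expectations in \eqref{moments} take the form
\begin{equation}\label{fourier}
(2\pi)^{-2d}\int_{\R^{2d}}d\xi\,d\zeta\,
\varphi(\xi)\varphi(\zeta)\Phi(\xi,\zeta),
\end{equation}
where
\[
\Phi(\xi,\zeta):=\int_{[0,1]^2}ds\,ds'\int_{[1,2]^2}dt\,dt'\,e^{-Q(f)/2},
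\qquad f:=\xi\one_{(s,t]}+\zeta\one_{(s',t']}.
\]
For the first one, $\varphi(\xi)=e^{-\varepsilon|\xi|^2/2}\leq1$. For the
second one,
\[
0\leq\varphi(\xi)=e^{-\gamma|\xi|^2/2}-e^{-\varepsilon|\xi|^2/2}
\leq\min\{1,\varepsilon|\xi|^2\}\leq\varepsilon^{\theta/2}|\xi|^\theta.
\]
In view of \eqref{fourier}, it suffices to show that
\[
J:=\int_{\R^{2d}}d\xi\,d\zeta\,
(1+|\xi|)^\theta(1+|\zeta|)^\theta\,\Phi(\xi,\zeta)<\infty.
\]

The points $s,s',1,t,t'$ delimit four consecutive intervals, of lengths
$a_1,\ldots,a_4\in[0,1]$. On these $f$ takes values $u_1,\ldots,u_4$ with
$u_2=u_3=\xi+\zeta$ and $u_1,u_4\in\{\xi,\zeta\}$, the latter determined by
the order of $s,s'$ and of $t,t'$. All values of $f$ lie in
$\{0,\xi,\zeta,\xi+\zeta\}$, so averaging Lemma \ref{lnd} over the four
intervals gives $Q(f)\geq c\sum_j|u_j|^2a_j^{2H}$. For each order we take the
$a_j$ as variables of integration, with Jacobian one. Since
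\[
\int_0^1da\,e^{-c|u|^2a^{2H}}\leq Cw(u),\qquad w(u):=(1+|u|)^{-1/H},
\]
we obtain
\[
\Phi(\xi,\zeta)\leq Cw(\xi+\zeta)^2\left(w(\xi)^2+w(\zeta)^2\right).
\]
By symmetry the two terms contribute equally to the resulting bound on $J$.
In the first we substitute $\eta=\xi+\zeta$ and use
$1+|\zeta|\leq(1+|\xi|)(1+|\eta|)$. This gives
\[
J\leq C\int_{\R^d}d\xi\,(1+|\xi|)^{2\theta-2/H}
\int_{\R^d}d\eta\,(1+|\eta|)^{\theta-2/H},
\]
and both integrals converge, as $2/H-2\theta>d$.
\hfill$\blacksquare$

\end{document}
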